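\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ent}{\mathcal{H}}

\title{Compressing Permutations as Well as Any Search Tree Sorts Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptive sorting algorithm assigns short codes to the permutations it sorts quickly, but these codes do not let one evaluate the permutation without decoding it. Data structures that do have been designed one class of permutations at a time. We give a general conversion for sorting with binary search trees. If any search tree algorithm, even an offline one, sorts a permutation $\pi$ of $n$ elements at cost $m$, then $\pi$ can be stored in $O(m/\epsilon)$ bits so that $\pi(i)$ and $\pi^{-1}(i)$ take time $2^{O(\lg^\epsilon n)}$, for any constant $0<\epsilon\le1$.

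For the classical measures of presortedness we determine the query time up to a factor $\lg\lg\lg n$. One structure has asymptotically optimal size for all of them and answers in time $O(\lg\lg n)$, and every structure with that guarantee needs time $\Omega(\lg\lg n/\lg\lg\lg n)$. The lower bound holds on a family that can be sorted in optimal time, so optimal sorting does not imply a compact representation with constant-time queries.
\end{abstract}

\section{Introduction}

A permutation $\pi$ of $[1..n]$ that is sorted with $m$ comparisons is determined by their $m$ outcomes. As a data structure this string of bits is of little use, since the only evident way to obtain one value $\pi(i)$ from it is to replay the algorithm. Barbay and Navarro~\cite{BN} showed that for permutations made of few monotone runs, contiguous or shuffled, the outcomes of a mergesort can be arranged so that $\pi(i)$ and $\pi^{-1}(i)$ are computed quickly. They left open how far this extends to the other kinds of order that sorting algorithms exploit.

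Later work has added further classes, each with its own structure~\cite{BFN,Bar13}. The broadest result is that of Kozma and Opler~\cite{KO}, who store the permutations avoiding a fixed pattern in linear space with constant query time. They ask whether every family $\mathcal F$ of permutations that can be sorted in time $O(\lg|\mathcal F|)$ has a compact data structure.

We prove a conversion that applies to a whole model of sorting. Let $\OPT(\pi)$ be the least cost at which a binary search tree, knowing $\pi$ in advance, can process $\pi(1),\dots,\pi(n)$. This is the benchmark of the dynamic optimality conjecture~\cite{ST}. Up to a constant factor it is a lower bound for insertion sort with any kind of binary search tree, on every single input. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:opt}) stores every $\pi$ in
\[
O(\OPT(\pi)/\epsilon)\ \text{ bits, with $\pi(i)$ and $\pi^{-1}(i)$ in time }\ 2^{O(\lg^\epsilon n)}.
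\]
Thus every upper bound on the cost of search trees is also a space bound for a data structure with query time $n^{o(1)}$. We know of no earlier representation in $O(\OPT(\pi))$ bits with a nontrivial query time. The same holds for strings with access, rank and select.

We then turn to the measure $\Reg$, which dominates the classical measures of presortedness~\cite{PM}. A simple structure uses $O(n+\lg\Reg(\pi))$ bits and answers in time $O(\lg\lg n)$ (Theorem~\ref{thm:reg}). Its size is also bounded by the \emph{minimum} entropy of a partition into shuffled monotone sequences, up to a constant factor and $O(n)$ bits, although no partition is computed.

Finally, we show that time $\Omega(\lg\lg n/\lg\lg\lg n)$ is necessary within either of these space bounds (Theorem~\ref{thm:lower}). The hard family can be sorted in optimal time. So the answer to the question of Kozma and Opler is no if queries must take constant time, and yes for sorting with search trees if they may take time $n^{o(1)}$. We do not obtain polylogarithmic time within $O(\OPT(\pi))$ bits. That remains open.

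\section{Basic Concepts and Previous Work}

We work on a word RAM with words of $\Theta(\lg n)$ bits, where $\lg=\log_2$. All our structures are deterministic and all query times are worst case.

\subsection{Succinct Data Structures}
\label{sec:tools}

A bitmap of length $q$ can be stored in $O(q)$ bits with constant-time rank and select~\cite{Mun96}. Hence we can attach $O(\lg n)$ bits of data to $q'$ out of $q$ numbered objects, with constant-time access, in $O(q+q'\lg n)$ bits.

A planar graph with $q$ vertices and bounded degree can be stored in $O(q)$ bits, after renumbering its vertices, so that the neighbors of a vertex are listed in constant time. The encoding is built in polynomial time~\cite{BBK}. Labels for the vertices can then be kept in plain arrays. In particular, $O(1)$ bits describe a walk of constant length from a given vertex.

\subsection{Sorting with Search Trees}

\begin{definition}
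An \emph{execution} for $\pi$ is a binary search tree on $[1..n]$ together with a sequence of rotations, at arbitrary nodes, during which $\pi(1),\dots,\pi(n)$ are at the root in this order. These $n$ moments are the \emph{accesses}. The \emph{cost} is $n$ plus the number of rotations, and $\OPT(\pi)$ is the least cost of an execution for $\pi$.
\end{definition}

An algorithm that pays for its search paths and its rotations gives an execution of proportional cost: rotate each key to the root and back. This includes insertion sort. There, the keys not yet inserted hang below the current tree, those of each gap forming a subtree in heap order by insertion time, and rotations leave these subtrees intact. Sorting with stable heaps can also be simulated by search trees~\cite{KS}.

An execution of cost $m$ can be described in $O(m)$ bits~\cite{BCK}, by a code that is read sequentially. This many bits are needed in general. Permuting consecutive blocks of $s\ge2$ keys arbitrarily gives $2^{\Omega(n\lg s)}$ permutations with $\OPT=O(n\lg s)$.

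\subsection{Measures of Presortedness}

For $i\ge2$ let $r_i=\min_{j<i}(i-j+d_{ij})$, where $d_{ij}$ counts the values among $\pi(1),\dots,\pi(i-1)$ that lie strictly between $\pi(j)$ and $\pi(i)$. Petersson and Moffat~\cite{PM} defined $\Reg(\pi)=\prod_i r_i$ and proved that it dominates all the measures then known, among them Inv, Runs, SUS, SMS, Osc, Loc and Hist. That is, for each such measure $M$,
\begin{equation}
\label{eq:dom}
n+\lg\Reg(\pi)=O\bigl(n+\lg|\{\sigma: M(\sigma)\le M(\pi)\}|\bigr),
\end{equation}
where $\sigma$ ranges over the permutations of $[1..n]$. As is customary, a cost within the right-hand side is called \emph{optimal} for $M$.

The counterpart for search trees is the \emph{unified bound}
\[
U(\pi)=n+\sum_{i\ge2}\ \min_{j<i}\ \lg\bigl(i-j+|\pi(i)-\pi(j)|\bigr).
\]
Derryberry and Sleator~\cite{DS} proved that $\OPT(\pi)=O(U(\pi)+n\lg\lg n)$, which is all we use. Cao, Qi and Wang~\cite{CQW} give an online search tree with the unified bound. The quantity $\OPT$ can be much smaller. The permutation that transposes a $\sqrt n\times\sqrt n$ matrix has $U=\Theta(n\lg n)$ and $\OPT=O(n)$~\cite{CGKMS}.

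\subsection{Compressed Permutations}

For a partition of $\pi$ into monotone subsequences of lengths $n_1,n_2,\dots$, let $\ent=\sum_c\frac{n_c}{n}\lg\frac{n}{n_c}$. Given the partition, Barbay and Navarro~\cite{BN} use about $2n\ent$ bits, or $n\ent$ if the subsequences are contiguous. Kozma and Opler~\cite{KO} use $O(n\lg s_\tau)$ bits when $\pi$ avoids a fixed pattern $\tau$ with Stanley--Wilf limit $s_\tau$. On their own classes these structures have better constants than ours, and the second has a better query time.

For $\OPT$, known tools lose a factor $\lg\lg n$. By Wilber's first bound~\cite{Wil}, the bitmaps of a balanced wavelet tree~\cite{GGV} of $\pi$ consist of $O(\OPT(\pi))$ runs of equal bits. Their total length is $O(n\lg n)$, so run-length coding gives $O(\OPT(\pi)\lg\lg n)$ bits and time $O(\lg n)$.

\section{Permutations Sorted by a Search Tree}

Fix an execution of cost $m$ for $\pi$ and an integer $1\le k\le\lg\lg n$. We may assume $m=O(n\lg n)$, since a balanced tree achieves that cost.

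We cut the history of the execution into planar graphs, which cost $O(1)$ bits per vertex. The pointers between these graphs would cost $\lg n$ bits each. We store only one in $\lg n$ of them, and recover each of the others by walking to a stored pointer and retracing the walk at its other end. Such a walk must itself follow pointers, and the construction is arranged so that this recursion is shallow.

Some ingredients are borrowed. Comparing an execution with a fixed balanced tree is Wilber's idea~\cite{Wil}. Reading a search tree as a heap is related to the views in~\cite{KS,Chm}. Sampled shortcuts appear in~\cite{MRRR}, and a constant number of scales in~\cite{Cha,GV}.

\subsection{Tournaments}

Let $N=2^L$ be the least power of two above $2n$, and call $0,\dots,N-1$ the \emph{players}. The \emph{reference tree} $R$ has root $0$, below which hangs the complete binary search tree on $[1..N-1]$. Its depths are $0,\dots,L$. Every interval of players contains exactly one player that is an ancestor in $R$ of all the others, its \emph{winner}.

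A \emph{tournament} is a full binary tree whose leaves are the players, in order. The leaves of a subtree form an interval, so each subtree has a winner. For a player $z\ne0$, take the largest subtree won by $z$, and let $p(z)$ be the winner of the subtree just above it. We say that $z$ \emph{points to} $p(z)$, which is a proper ancestor of $z$ in $R$. By definition,
\begin{equation}
\label{eq:inside}
\parbox{0.85\textwidth}{if $y$ lies in a subtree with winner $\beta\ne y$, then $p(y)$ lies in that subtree, and hence on the path of $R$ from $y$ to $\beta$.}
\end{equation}

We turn each search tree of the execution into a tournament. A node $x$ whose subtrees have become $A$ and $B$ becomes $((A,2x-1),B)$. The empty subtrees become, from left to right, the leaves $0,2,\dots,2n-2$ and one fixed tree on $[2n..N-1]$. One rotation of the search tree becomes two:
\[
((((A,y),B),y'),C)\ \leftrightarrow\ (((A,y),(B,y')),C)\ \leftrightarrow\ ((A,y),((B,y'),C)).
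\]
We start from the tournament $(\cdots((0,1),2),\dots,N-1)$, in which every other player points to $0$, and reach the first tree of the execution with fewer than $N$ rotations. In total there are $O(m)$ rotations.

\begin{lemma}
\label{lem:slide}
A rotation of a tournament either leaves $p$ unchanged or is a \emph{slide} $(z,u,v)$: the value $p(z)$ changes from $u$ to $v$ or from $v$ to $u$, we have $p(u)=v$ before and after, and no other value changes. In a slide, $z$ and $u$ are the winners of two adjacent subtrees that are present before and after the rotation. These two subtrees do not contain $v$, and they contain every player that points to $u$.
\end{lemma}

\begin{proof}
Let the rotation exchange $((A_1,A_2),A_3)$ and $(A_1,(A_2,A_3))$, and let $v$ be the winner of the whole. Only the values of $p$ at the winners of the two subtrees $A_j$ not containing $v$ can change. If $v\in A_2$, both point to $v$ in both trees. Otherwise assume by symmetry that $v\in A_1$. Let $u$ be the winner of $A_2\cup A_3$, and let $z$ be the winner of whichever of $A_2,A_3$ does not contain $u$. In the first tree $p(z)=p(u)=v$. In the second $p(z)=u$ and $p(u)=v$. In neither does $u$ win a subtree that extends beyond $A_2\cup A_3$.
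\end{proof}

We divide the history of each player $z\neq0$ into \emph{arcs}. An arc $z\to u$ is a period during which $p(z)=u$. It has \emph{tail} $z$ and \emph{head} $u$. The \emph{initial} arcs are the arcs $z\to0$ present at the start. Arcs end and begin at \emph{events}, which are of two kinds.
\begin{itemize}
\item At a slide $(z,u,v)$, both $z$ and $u$ end their arcs and begin new ones. Four arcs take part. One of $a\colon z\to u$ and $c\colon z\to v$ ends and the other begins. The arc $b\colon u\to v$ ends and the arc $b'\colon u\to v$ begins.
\item At a \emph{renewal} of a player, its arc $b$ ends and an arc $b'$ with the same head begins.
\end{itemize}
At the $i$th access the tournament is $((A,z_i),B)$ with $z_i=2\pi(i)-1$. Let $w_i$ be the winner of $B$. Then $z_i$ and $w_i$ are the two largest players pointing to $0$. We renew both just before the access, and call the new arc of $z_i$ the $i$th \emph{access arc}. There are no other renewals, so there are $O(m)$ events and $O(m)$ arcs.

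\subsection{Structure}

\paragraph*{Slots and links}
Let $K=\lceil(L+1)^{1/k}\rceil$. For $0\le\ell\le k$, cut $R$ into bands of $K^\ell$ consecutive depths, starting at depth $0$. The connected components of these bands are the \emph{$\ell$-blocks}. The $0$-blocks are single players, each $\ell$-block with $\ell<k$ lies in one $(\ell+1)$-block, and the only $k$-block is $R$.

An arc $z\to u$ has an \emph{exit slot} in every block that contains $z$ but not $u$, and one \emph{entry slot} at $u$. The exit slots have levels $0,1,\dots,j$ for some $j<k$. We list them in this order, followed by the entry slot, and join consecutive slots by \emph{links}. Each link has a \emph{lower end}, the earlier slot in the list, and an \emph{upper end}.

Suppose the lower end of a link is in the $\ell$-block $B$, and let $C$ be the $(\ell+1)$-block containing $B$. The upper end is the entry slot if the head lies in $C$, and the exit slot in $C$ otherwise. The link has \emph{level} $\ell$ and \emph{rank}
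\[
\ell K+\bigl(\lfloor d/K^\ell\rfloor\bmod K\bigr),
\]
where $d$ is the depth of any player in $B$. Ranks lie in $[0..kK-1]$. They order links first by level, and then by how deep $B$ lies within $C$.

\paragraph*{The planar graphs}
Slots are grouped into \emph{stations}. The station of a player $u$ holds the entry slots at $u$ and the exit slots in the $0$-block $\{u\}$. For $1\le\ell<k$, the station of an $\ell$-block holds the exit slots in that block.

The slots are vertices of a graph. For every event, and every station holding a slot of an arc that takes part in it, we add a \emph{junction}: a vertex adjacent to all slots of that station whose arcs take part in the event. For a slide $(z,u,v)$ the junctions are as follows.
\begin{center}
\begin{tabular}{ll}
station & slots adjacent to the junction\\ \hline
player $z$ & exit slots of $a,c$\\
player $u$ & entry slot of $a$, exit slots of $b,b'$\\
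player $v$ & entry slots of $c,b,b'$\\
block containing $z$ but not $u$ & exit slots of $a,c$\\
block containing $z,u$ but not $v$ & exit slots of $c,b,b'$\\
block containing $u$ but neither $z$ nor $v$ & exit slots of $b,b'$
\end{tabular}
\end{center}
The table is complete because blocks are connected and $u$ lies between $z$ and $v$ in $R$. For a renewal, each junction joins a slot of $b$ to the corresponding slot of $b'$.

Let $G_0$ consist of the stations of the players, and let $G_\ell$, for $1\le\ell<k$, consist of those of the $\ell$-blocks. \emph{Links are not edges of these graphs.} We add two kinds of paths.
\begin{itemize}
\item In each $G_\ell$, the \emph{initial path} visits the slots of the initial arcs. It takes the stations band by band and from left to right, and the slots of a station in order of their tails.
\item In the station of player $0$, the \emph{access path} visits, for $i=1,\dots,n$, the entry slot of the arc that $w_i$ has at the $i$th access. Its $i$th vertex is also joined to the entry slot of the $i$th access arc.
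\end{itemize}

\begin{lemma}
\label{lem:planar}
Each $G_\ell$ is planar, has bounded degree, and has $O(m)$ vertices.
\end{lemma}

\begin{proof}
An arc has at most two slots in $G_\ell$. A slot is adjacent to at most two junctions and three other slots, and a junction to at most three slots. It remains to prove planarity.

At any moment, arrange the slots of the current arcs of a station in a cyclic list, sorted by tail. In the station of a player $u\neq0$ we sort only the entry slots, and put the single exit slot between the last and the first of them. We claim that each junction replaces consecutive items of the list by consecutive items in the same place. This is clear for a junction with two slots, since they have the same tail. For the others, let $W$ be the interval formed by the two subtrees of Lemma~\ref{lem:slide}.
\begin{itemize}
\item \emph{Player $v$.} A player strictly between $z$ and $u$ lies in $W$, so by~\eqref{eq:inside} it points into $W$ and not to $v$. Hence the slot of $c$ is next to the slot with tail $u$.
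\item \emph{A block containing $z,u$ but not $v$.} Let $y$ be a player of the block strictly between $z$ and $u$. By~\eqref{eq:inside}, $p(y)$ lies on the path of $R$ from $y$ to $z$ or to $u$. That path is inside the block, so $y$ has no current exit slot there. Again the slot of $c$ is next to the slot with tail $u$.
\item \emph{Player $u$.} Every player other than $z$ that points to $u$ lies in the one of the two subtrees that $u$ wins. So the entry slot of $a$ is the first or the last, and it is next to the exit slot.
\end{itemize}
Now draw each station on a cylinder, with time running upwards. Draw each slot as a curve that lasts as long as its arc, keeping the curves in list order, and each junction as the point where its curves meet. By the claim no curves cross. The part of the initial path within the station runs along the bottom of the cylinder.

The station of player $0$ has no exit slot, so it is drawn in a strip. At the $i$th access the curves with tails $z_i$ and $w_i$ are the two rightmost. We join them there, and draw the access path in the right margin.

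Contracting each curve to a point shows that every station is planar. Different stations are joined only by single edges of the initial path. These are bridges, and they preserve planarity.
\end{proof}

\paragraph*{Predecessors and routes}
Let $e$ be a link of an arc that is not initial, and let $s$ be its lower end, in a block $B$. Consider the junction at which $s$ begins. By the table, it is also adjacent to an exit slot $s'$ in $B$ whose arc ends there. Choose one, and call the link $e'$ with lower end $s'$ the \emph{predecessor} of $e$. It has the same level and rank as $e$, and its arc begins earlier. So predecessors form a forest whose roots are the links of the initial arcs.

The lower ends of $e$ and $e'$ are two edges apart. The next lemma connects their upper ends. To \emph{climb} to level $\ell+1$ from an exit slot of level $0$ is to follow the links of its arc upwards until reaching an exit slot of level $\ell+1$ or the entry slot. To \emph{descend} is to follow the links of an arc down to its exit slot of level $0$.

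\begin{lemma}
\label{lem:route}
Let $e$ have level $\ell$ and predecessor $e'$. Either their upper ends are adjacent to a common junction, or one is reached from the other by two edges, a climb to level $\ell+1$, and two more edges. All links used in the climb have smaller rank than $e$.
\end{lemma}

\begin{proof}
Let $B$ be the $\ell$-block of the lower ends and $C$ the $(\ell+1)$-block containing it. The two arcs take part in one event, so their upper ends share a junction whenever they lie in the same station. This is so if the arcs have the same head. It is also so if both heads are outside $C$.

Otherwise the arcs are $a\colon z\to u$ and $c\colon z\to v$ of a slide, with $z\in B$, $u\notin B$ and $u\in C$. The upper end on $a$ is its entry slot at $u$. That slot shares a junction with the exit slot of $b\colon u\to v$ in $\{u\}$. From there climb along $b$ to level $\ell+1$. We arrive at the entry slot of $b$ if $v\in C$, and at its exit slot in $C$ if $v\notin C$. In both cases we are in the station of the upper end on $c$, and share a junction with it.

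The links of the climb have level at most $\ell$. If one has level $\ell$, its lower end is in the $\ell$-block of $u$. This block lies in $C$, and in a higher band than $B$, because $u$ is an ancestor of $z$ outside $B$. So every link used has smaller rank than $e$.
\end{proof}

We call these connections, between lower ends or between upper ends and in either direction, \emph{routes}. A reversed climb is a descent. Given $\ell$, a route is therefore described by $O(1)$ bits.

\paragraph*{Construction}
The representation has five parts.
\begin{enumerate}
\item The graphs $G_0,\dots,G_{k-1}$, encoded as in Section~\ref{sec:tools}. Labels of $O(1)$ bits give the kind of each vertex and the role of each of its edges, and mark the slots of initial arcs and access arcs. Each entry slot also stores the level of its link. For an exit slot, the levels of its links follow from the graph it is in.
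\item At each end of each link $e$ with predecessor $e'$, two routes. The first leads from this end to the corresponding end of $e'$. The second leads from the opposite end of $e'$ to the opposite end of $e$.
\item \emph{Sampled links.} Classify the links by their depth in the predecessor forest modulo $\lceil\lg n\rceil$, and take a smallest class. Each end of a sampled link stores the graph and the vertex number of the other end.
\item For the first vertex and every $\lceil\lg n\rceil$th vertex of each initial path and of the access path, its position on the path. We also keep these vertices in an array, in path order. By walking along a path we can then convert between vertices and positions in time $O(\lg n)$.
\item \emph{Checkpoints.} For each player $z$, take every $\lceil\lg n\rceil$th of its non-initial arcs. The exit slot of level $0$ of such an arc stores $z$. An array sorted by player and time holds $z$, this slot, and the number of earlier access arcs of $z$.
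\end{enumerate}

\paragraph*{Space and construction cost}
By Lemma~\ref{lem:planar}, part 1 takes $O(km+m\lg k)$ bits. There are $O(km)$ links, so part 2 takes $O(km)$ bits. Parts 3 to 5 attach $O(\lg n)$ bits to $O(km/\lg n)$ objects. The total is $O(km)$ bits. All parts are computed from the execution in polynomial time.

\subsection{Queries}

\paragraph*{Following a link}
Suppose we are at one end of a link $e$ and want the other. If $e$ is sampled, we read it.

If $e$ belongs to an initial arc $z\to0$, we find our position on the initial path. The order of the slots on the initial paths depends only on $N$ and $k$. Apart from the block containing $0$, the blocks of a band are complete binary trees of equal size. So arithmetic on the position gives $z$, and then the position of the other end on its own initial path, in polylogarithmic time. Part 4 converts that position to a vertex.

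In the remaining case we take the first route stored at our end, which leads to an end of the predecessor $e'$. We follow $e'$ recursively, and then take the second route, which we have remembered.

\paragraph*{Computing $\pi$ and $\pi^{-1}$}
In the station of a player $z$, the exit slots of consecutive arcs of $z$ share a junction. We can thus step through these arcs in either direction, in constant time per step.

For $\pi(i)$, find the $i$th vertex of the access path, move to the entry slot of the $i$th access arc, and descend. We are now in the station of $z_i=2\pi(i)-1$. Step back through the arcs of $z_i$ until a checkpoint or the initial arc, either of which reveals $z_i$.

For $\pi^{-1}(x)$, let $z=2x-1$. More generally, we find the time of the $j$th access to $x$; for a permutation $j=1$. By binary search, find the last checkpoint of $z$ with fewer than $j$ earlier access arcs. If there is none, use the initial arc of $z$, found through the initial path. Step forward to the $j$th access arc of $z$, and follow its links up to its entry slot. This slot has one neighbor on the access path, whose position is the answer.

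\paragraph*{Query time}
Let $T_r$ bound the time to follow a link of rank at most $r$, with $T_{-1}=0$. After fewer than $\lceil\lg n\rceil$ predecessors we meet a sampled link or a root. So we take $O(\lg n)$ routes, and by Lemma~\ref{lem:route} each follows at most $k$ links, all of smaller rank. Hence
\[
T_r\le\lg^{O(1)}n+O(k\lg n)\cdot T_{r-1}.
\]
There are $kK=O(k\lg^{1/k}n)$ ranks, so following any link takes time $(\lg n)^{O(k\lg^{1/k}n)}$. A query follows at most $k$ links and makes $O(\lg n)$ further steps. The recursion has depth $O(kK\lg n)$, so the working space is polylogarithmic. We have proved our main result.

\begin{theorem}
\label{thm:main}
Given an execution of cost $m$ for a permutation $\pi$ of $[1..n]$ and an integer $1\le k\le\lg\lg n$, one can build in polynomial time a representation of $\pi$ in $O(km)$ bits that computes $\pi(i)$ and $\pi^{-1}(i)$, for any $i$, in time $2^{O(k\lg^{1/k}n\,\lg\lg n)}$.
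\end{theorem}

Taking an optimal execution and $k=\lceil2/\epsilon\rceil$ gives the following.

\begin{corollary}
\label{cor:opt}
For every constant $0<\epsilon\le1$, every permutation $\pi$ of $[1..n]$ has a representation in $O(\OPT(\pi)/\epsilon)$ bits that computes $\pi(i)$ and $\pi^{-1}(i)$ in time $2^{O(\lg^\epsilon n)}$.
\end{corollary}

The query algorithm does not depend on how the execution was found. The corollary does not assert that an optimal execution can be found efficiently.

\subsection{A Representation of Sequences}

Executions and $\OPT$ are defined in the same way for a string, with its alphabet as the set of keys.

\begin{corollary}
For every constant $0<\epsilon\le1$, a string $S[1..n]$ over $[1..\sigma]$, $\sigma\le n$, has a representation in $O(\OPT(S)/\epsilon)$ bits that supports access, rank and select in time $2^{O(\lg^\epsilon n)}$.
\end{corollary}

\begin{proof}
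Hang the unused keys $\sigma+1,\dots,n$ in the rightmost empty subtree. The construction never assumes that the accessed keys are distinct. The procedure for $\pi(i)$ returns $S[i]$. The procedure for $\pi^{-1}$ returns the position of the $j$th occurrence of $x$, or runs out of arcs if there is none. Rank is a binary search over select.
\end{proof}

\section{Classical Measures of Presortedness}

If we only compete with $\Reg$, queries become much faster and no execution is needed.

\subsection{Occupied Squares}

\begin{definition}
For $h\ge0$, cut the positions into \emph{rows} and the values into \emph{columns}, each made of $2^h$ consecutive integers starting from $1$. A row and a column meet in an \emph{$h$-square}, which is \emph{occupied} if it contains a point $(i,\pi(i))$. The least such $i$ is the \emph{leader} of the square. Let $N_h$ be the number of occupied $h$-squares and $Q(\pi)=\sum_{h=0}^{\lceil\lg n\rceil}N_h$.
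\end{definition}

Thus $Q(\pi)\ge n$ is the number of nonempty nodes in the quadtree of the permutation matrix. The next two lemmas are essentially known, and we prove them in the form we need. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR} show that, on permutations, measuring distances among earlier elements or among all elements gives equivalent versions of $\Reg$. Cao, Qi and Wang~\cite{CQW} estimate the unified bound of pattern-avoiding sequences by counting occupied squares.

\begin{lemma}
\label{lem:reg}
The quantities $n+\lg\Reg(\pi)$, $U(\pi)$ and $Q(\pi)$ are within constant factors of each other.
\end{lemma}

\begin{proof}
Clearly $n+\lg\Reg\le U$. If $i\ge2$ is a leader at exactly $e_i$ levels, these are the levels $0,\dots,e_i-1$. Its $e_i$-square then contains an earlier point, so its term in $U$ is at most $e_i+1$. Summing gives $U\le Q+2n$.

It remains to bound $Q$. Fix $h$, and put $\rho=2^{h/4}$ and $s=2^{h/2}$. There are $O(n/2^h)$ rows and as many columns. Call a square \emph{light} if its column has fewer than $s$ points in earlier rows, and \emph{heavy} otherwise. Each column has at most $\lceil s\rceil$ occupied light squares.

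Join $i$ to a position $j$ attaining the minimum in $r_i$, provided that $r_i\le\rho$ and $j$ is in the row of $i$. This gives a forest. Each root has $r_i>\rho$ or is among the first $\rho$ positions of its row. For a tree with $q$ positions, at most $q\rho$ points of earlier rows have a value between its least and greatest values, since each such value is spanned by an edge. So the tree meets at most $2+q\rho/s$ heavy squares. Adding up,
\[
N_h\le 2\,|\{i:r_i>2^{h/4}\}|+O(n/2^{h/4}).
\]
The sum over $h$ is $O(n+\sum_i\lg r_i)$.
\end{proof}

By the Marcus--Tardos theorem~\cite{MT}, each pattern $\tau$ has a constant $\kappa(\tau)\ge1$ such that every $q\times q$ zero-one matrix avoiding $\tau$ has at most $\kappa(\tau)q$ ones. A monotone sequence avoids $12$ or $21$, for which we can take $\kappa=2$.

\begin{lemma}
\label{lem:mix}
If $\pi$ is partitioned into subsequences, where the $c$th has length $n_c$ and avoids a pattern $\tau_c$, then
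$Q(\pi)\le\sum_c n_c\lg\bigl(\kappa(\tau_c)\,n/n_c\bigr)+O(n)$.
\end{lemma}

\begin{proof}
For $h\le\lceil\lg n\rceil$ there are at most $3n/2^h$ rows. The $h$-squares met by the $c$th subsequence form a matrix that avoids $\tau_c$, so they number at most $\min(n_c,\,3\kappa(\tau_c)n/2^h)$. Sum over $h$ and $c$.
\end{proof}

\subsection{Structure and Queries}

We use the levels $h=0,1,2,4,8,\dots$, up to the first one that is at least $\lg n$. Write $h^+$ for the level after $h$, and $S_h$ for the increasing list of the leaders of the $h$-squares. Then $S_0=[1..n]$, $S_{h^+}\subseteq S_h$, and the last list holds only position $1$.

For each level but the last, we store a bitmap over $S_h$ that marks the members of $S_{h^+}$. For each $i\in S_h$, let $i'$ be the leader of its $h^+$-square. We store $\pi(i)-\pi(i')$ and the difference between the indices of $i$ and $i'$ in $S_h$. Both are below $2^{h^+}$ in absolute value, so the level takes $O((h+1)N_h)$ bits. Since $N_h$ does not increase with $h$, we have $hN_h\le2\sum_{h/2<g\le h}N_g$, and the total is $O(Q(\pi))$ bits.

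To compute $\pi(i)$, start at index $i$ of $S_0$. At each level, read the two differences, move to the index of $i'$, and obtain its index in $S_{h^+}$ by a rank operation. The answer is the sum of the value differences plus $\pi(1)$, which is stored. Since $Q(\pi^{-1})=Q(\pi)$, a second copy handles the inverse.

One scan of $S_h$ builds a level, using an array that remembers the latest leader of an $h^+$-square in each column. With Lemma~\ref{lem:reg} we obtain the following.

\begin{theorem}
\label{thm:reg}
A permutation $\pi$ of $[1..n]$ can be stored in $O(n+\lg\Reg(\pi))$ bits so that $\pi(i)$ and $\pi^{-1}(i)$ take time $O(\lg\lg n)$. The structure is built from the array of values in time $O(n+\lg\Reg(\pi))$.
\end{theorem}

Equation~\eqref{eq:dom} and Lemma~\ref{lem:mix} now give several bounds at once.

\begin{corollary}
The size of this structure is optimal for all the measures ranked in~\cite{PM}. It is also $O(n(1+\ent))$, where $\ent$ is the minimum entropy of a partition of $\pi$ into monotone subsequences. More generally, it is $O\bigl(n+\sum_c n_c\lg(\kappa(\tau_c)n/n_c)\bigr)$ for every partition as in Lemma~\ref{lem:mix}.
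\end{corollary}

Barbay and Navarro~\cite{BN} asked for bounds in terms of the best partition, in place of the one an algorithm happens to find. The corollary gives one up to a constant factor. It does not settle how hard that partition is to compute.

\subsection{A Lower Bound}

We work in the deterministic cell-probe model with cells of $\Theta(\lg n)$ bits. The method, which is to publish popular cells and a random sample of cells once per probe, follows Gr{\o}nlund and Larsen~\cite{GL}, who build on P\u{a}tra\c{s}cu and Thorup~\cite{PT}.

\paragraph*{The hard family}
Let $n$ be a large power of two, $\lambda=\lceil\lg\lg n\rceil$, and $\Delta$ the least power of two with $\Delta\ge\lambda^6$. Put $n_j=n/\Delta^j$ and $b_j=\lambda^2\Delta^j$, so that $n_jb_j=\lambda^2n$. Let $t$ be the largest integer with $b_t\le\sqrt{\lg n}$. Then $t=\Theta(\lambda/\lg\lambda)$.

We consider forests with levels $0,\dots,t+1$, where level $j$ has $n_j$ numbered nodes. The leaves, at level $0$, are the positions $[1..n]$. For $j\le t$, cut level $j$ into consecutive \emph{groups} of $\Delta2^{b_j}$ nodes. The parent map $\varphi_j$ sends the $g$th group onto the $g$th stretch of $2^{b_j}$ nodes of level $j+1$, giving each of them exactly $\Delta$ children. It is otherwise arbitrary. For $q=2^{b_j}$ a group has $(\Delta q)!/(\Delta!)^q\ge(q/4)^{\Delta q}$ such maps. So the number of choices for $\varphi_j$ is at least
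\begin{equation}
\label{eq:count}
2^{\lambda^2n-2n},
\end{equation}
independently of the other levels.

Order the roots, and the children of each node, by their numbers. Let $\pi(i)$ be the rank of leaf $i$ from left to right, and let $\mathcal F$ be the family of permutations obtained in this way.

\begin{lemma}
\label{lem:family}
We have $\lg|\mathcal F|=\Theta(t\lambda^2n)$. Every $\pi\in\mathcal F$ has $Q(\pi)=O(t\lambda^2n)$, and $\mathcal F$ can be sorted by comparisons in time $O(t\lambda^2n)$.
\end{lemma}

\begin{proof}
There are $2^{(1-o(1))(t+1)\lambda^2n}$ forests. The permutation determines the forest except for the numbers of its internal nodes. Given the numbers of its children, the number of a node of level $j+1$ takes $b_j$ bits. So each permutation comes from at most $2^{(t+1)\lambda^2n/\Delta}$ forests, which proves the first claim.

By induction on $j$, the leaves below a group of level $j$ form a row of length $2^{h_j}$, where $h_j=b_j+(j+1)\lg\Delta\le2b_j$. The leaves below a node of level $j+1$ lie in one such row, and their values form a column of length $\Delta^{j+1}$. Hence $N_h\le n_{j+1}$ for $h\ge h_j$. For $h\ge h_t$ each row is mapped to itself, so $N_h=n/2^h$. Therefore $Q\le\sum_{j\le t}n_jh_j+2n=O(t\lambda^2n)$.

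To sort, represent each node by one of its leaves, whose position tells the group of the node. For $j=0,\dots,t$, sort each group of level $j$, in total time $O(n_jb_j)$. Siblings come out consecutively and in order, which reveals the nodes of level $j+1$. The groups of level $t$ are already in order, so a traversal of the forest finishes the job.
\end{proof}

\begin{theorem}
\label{thm:lower}
For large $n$, any representation of the permutations in $\mathcal F$ in $O(n(\lg\lg n)^3)$ bits needs more than $t=\Theta(\lg\lg n/\lg\lg\lg n)$ probes, in the worst case, to compute $\pi(i)$. This applies in particular to representations in $O(\lg|\mathcal F|)$, $O(n+\lg\Reg(\pi))$ or $O(\OPT(\pi))$ bits.
\end{theorem}

\begin{proof}
The second sentence follows from the first by Lemmas~\ref{lem:reg} and~\ref{lem:family} and the bound $\OPT=O(U+n\lg\lg n)$. For the first, suppose there are $S=O(\lambda^3n/\lg n)$ cells and every query makes exactly $t$ probes. We show that every forest has a code that is too short.

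Fix a forest. We publish cells in rounds $j=0,\dots,t-1$. At the start of round $j$, some nodes of level $j$ are \emph{alive}. Each of these has a \emph{witness}: a leaf $i$ below it such that the first $j$ probes of the query $\pi(i)$ read published cells. Initially every leaf is alive and is its own witness.

In round $j$, each alive node \emph{requests} the cell read by probe $j+1$ of its witness. A cell is \emph{popular} if more than $\lg^2n$ nodes request it. A node \emph{repeats} if it requests an unpopular cell that is also requested by a sibling with a smaller number. If at least $n_j/\lambda$ nodes repeat, we stop. Otherwise we publish the popular cells and a set of $\lceil S/\lambda^4\rceil$ cells, chosen below. A node of level $j+1$ becomes alive if one of its children requested a cell published in this round. It inherits the witness of the first such child.

Let $\delta_j$ be the fraction of nodes of level $j$ that are not alive. Call a node of level $j+1$ \emph{good} if at least $\Delta/\lambda\ge\lambda^5$ of its children are alive and do not repeat. Counting children shows that the fraction of nodes that are not good is at most $(\delta_j+1/\lambda)/(1-1/\lambda)$. The children of a good node request either a popular cell or $\lambda^5$ distinct cells. In the second case, a random set of $\lceil S/\lambda^4\rceil$ cells misses them all with probability at most $(1-\lambda^{-4})^{\lambda^5}\le \exp(-\lambda)$. So we can choose the set such that
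\[
\delta_{j+1}\le\frac{\delta_j+1/\lambda}{1-1/\lambda}+\exp(-\lambda).
\]
As $\delta_0=0$ and $t=o(\lambda)$, we get $\delta_t=o(1)$ if we never stop.

Let $j$ be the round in which we stop, or $j=t$ if there is none. The code begins with $j$, the maps other than $\varphi_j$ encoded jointly and optimally, and the addresses and contents of the cells published in each round. A round publishes $O(n/\lg^2n+S/\lambda^4)$ cells, so all rounds together take $O(n)$ bits. From this a decoder can reconstruct the alive nodes of level $j$ and their witnesses, and also their requests if $j<t$.

It remains to describe $\varphi_j$. With $n_j$ bits we mark $\lceil n_j/\lambda\rceil$ nodes of level $j$, choosing repeating nodes if $j<t$ and alive nodes if $j=t$. The parent of each unmarked node is written in $b_j$ bits. If $j<t$, each marked node names a sibling with a smaller number among the at most $\lg^2n$ nodes with the same request. This takes $O(\lambda)$ bits and determines its parent. If $j=t$, the decoder can run the whole query for the witness $i$ of a marked node, and the parent is $\lceil\pi(i)/\Delta^{t+1}\rceil$.

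Apart from the optimal code for the other maps, we have used
\[
(1-1/\lambda)\,n_jb_j+O(n)=\lambda^2n-\lambda n+O(n)
\]
bits. By~\eqref{eq:count}, every forest has a code that is shorter, by $\lambda n-O(n)$ bits, than the logarithm of the number of forests. For large $n$ this is impossible.
\end{proof}

\section{Conclusions}

\paragraph*{Sorting time and space}
For binary search trees, the passage from a fast sorting algorithm to a small data structure needs no knowledge of why the input is easy. The rotations themselves can be stored in $O(1)$ bits each and navigated in time $n^{o(1)}$. Some loss in query time is unavoidable: the constant time available for pattern-avoiding permutations is already out of reach for $\Reg$.

\paragraph*{Open problems}
For $O(\OPT(\pi))$ bits, the query time lies between $\Omega(\lg\lg n/\lg\lg\lg n)$ and $2^{O(\lg^\epsilon n)}$, and the main question is whether it is polylogarithmic. Our construction pays $O(m)$ bits for each of its $k$ scales, so it would have to share information between scales. For $\Reg$, a factor $\lg\lg\lg n$ separates the two bounds. We also do not know whether the space of Corollary~\ref{cor:opt} can be reached in polynomial time from $\pi$ alone, or whether a similar conversion exists for sorting algorithms that search trees cannot simulate.

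\end{document}
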